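\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ICM}{ICM}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Minkowski's bound for non-invertible ideals\\ in number fields}
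\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when Minkowski's bound extends from the class group of an order to all of its ideal classes. It holds, with the classical constant, for all orders of a number field of degree $n$ if and only if $n\leq 5$. In every field of larger degree it fails by a power of the discriminant, and the correct exponent lies between $1-\sqrt{3/n}$ and $1-1/(2\sqrt n)$. We also find, in every degree, the optimal exponent in the upper bound for the number of ideal classes of an order.
\end{abstract}

\section{Introduction}
Let $K$ be a number field of degree $n\geq 2$ with $r_2$ complex places and ring of integers $\cO$. Let $R$ be an order in $K$ and write $\Delta_R$ for the absolute value of its discriminant. By a theorem of Minkowski, every class of \emph{invertible} fractional $R$-ideals contains an ideal of $R$ whose index is at most
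\[ M_R=\frac{n!}{n^n}\Bigl(\frac4\pi\Bigr)^{r_2}\Delta_R^{1/2}, \]
see for instance \cite{Ste}. When $R\neq\cO$ there are also non-invertible classes, and all the classes together form the \emph{ideal class monoid} $\ICM(R)$. It is this monoid that classifies, for example, integral matrices with a given irreducible characteristic polynomial, see \cite{LM,MarICM}. We say that $R$ \emph{satisfies Minkowski's bound} if every class in $\ICM(R)$ contains an ideal of $R$ of index at most $M_R$. Does every order have this property?

The classical proof uses that the norms of $I$ and of $(R:I)$ are inverse to each other. This remains true for all ideals of a Gorenstein order, but not in general. A theorem of Marseglia on norms of products \cite[Theorem 1.2]{Mar} gives a positive answer when every ideal of $R$ has $3$ generators, hence in degree at most $3$. We recall these facts in Section \ref{sec:prelim}. Marseglia's inequality can fail in degree $4$, and we know of no earlier answer to the question in any degree $n\geq4$. For one-dimensional local rings, the least colength of an ideal in a given class has been studied by Maitra \cite{Mai}, and related inequalities for the canonical ideal by Herzog and Kumashiro \cite{HK}.

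In Section \ref{sec:examples} we will see that the answer is negative. For instance, $\Q(\zeta_7)$ contains an order of index $5^7$ which does not satisfy Minkowski's bound, see Example \ref{ex:degree6}. Our main result says that $6$ is exactly the degree in which the behavior changes.

\begin{theorem}\label{thm:main}
For a number field $K$ of degree $n$ the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item $n\leq5$;
\item every order in $K$ satisfies Minkowski's bound;
\item there is a constant $C$ such that every ideal class of every order $R$ in $K$ contains an ideal of $R$ of index at most $C\Delta_R^{1/2}$.
\end{enumerate}
\end{theorem}

Let $b(R)$ be the least integer such that every class in $\ICM(R)$ contains an ideal of $R$ of index at most $b(R)$. We obtain Theorem \ref{thm:main} from a lower bound and an upper bound for $b(R)$, which are the subject of Sections \ref{sec:examples} and \ref{sec:upper}.

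\begin{theorem}\label{thm:lower}
Let $K$ have degree $n$, let $2\leq d\leq n$ and put $k=\lceil n/d\rceil$. For all but finitely many primes $p$ there is an order $R$ in $K$ with
\[ [\cO:R]=p^{\,n+k-1}\qquad\text{and}\qquad b(R)\geq p^{\,2n+1-d-k}. \]
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $s\geq1$ be an integer, and let $R$ be an order in which every ideal can be generated by fewer than $(s+1)(s+2)$ elements. Then
\[ b(R)\leq M_R\,[\cO:R]^{1-1/s}. \]
In particular, an order of any degree whose ideals can be generated by $5$ elements satisfies Minkowski's bound.
\end{theorem}

These two results also measure how badly the bound fails. Let $\theta(K)$ be the infimum of the real numbers $\theta$ such that $b(R)/\Delta_R^{\theta}$ is bounded as $R$ runs over the orders in $K$.

\begin{corollary}\label{cor:exponent}
If $n\leq5$ then $\theta(K)=1/2$. If $n\geq6$ then $\theta(K)>1/2$ and
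\[ 1-\sqrt{\frac3n}\ \leq\ \theta(K)\ \leq\ 1-\frac1{2\sqrt n}. \]
\end{corollary}

So the smallest exponent that is valid in all degrees is $1$, twice the classical one. For $n\geq6$ we determine $1-\theta(K)$ only up to the factor $2\sqrt3$.

Minkowski's bound is the usual source of upper bounds for the class number $h_K$ of $K$. For the size of $\ICM(R)$, Cho, Hong and Lee \cite{CHL} give an upper bound in terms of $h_K$ and local orbital integrals, based on a formula of Yun \cite{Yun}. They make it explicit for monogenic orders of degree at most $3$ and for Bass orders. In Section \ref{sec:icm} we find the optimal exponent for arbitrary orders.

\begin{theorem}\label{thm:icm}
Put $\eta_n=\lfloor n^2/4\rfloor/(n-1)$ and let $\varepsilon>0$. There is a constant $C(n,\varepsilon)$ such that every order $R$ in a number field $K$ of degree $n$ satisfies
\[ \#\ICM(R)\leq C(n,\varepsilon)\,h_K\,[\cO:R]^{\eta_n+\varepsilon}. \]
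If $K$ is abelian over $\Q$, then $\#\ICM(R)\geq[\cO:R]^{\eta_n-\varepsilon}$ for infinitely many orders $R$ in $K$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
By a \emph{lattice} we mean a subgroup of $K$ which is free of rank $n$. A \emph{fractional $R$-ideal} is a lattice which is an $R$-module, and its \emph{class} is its orbit under multiplication by $K^\times$. For lattices $I$ and $J$ we put
\[ (I:J)=\{x\in K: xJ\subseteq I\},\qquad [I:J]=\frac{\#(I/H)}{\#(J/H)}, \]
where $H$ is any lattice contained in $I\cap J$. The \emph{norm} of a fractional $R$-ideal is $N(I)=[R:I]$. It satisfies $N(xI)=|N_{K/\Q}(x)|\,N(I)$ for $x\in K^\times$.

\begin{definition}
For a fractional $R$-ideal $I$ we denote by $b(I)$ the least index of an ideal of $R$ in the class of $I$.
\end{definition}

Thus $b(R)$ is the maximum of the numbers $b(I)$. The ideal $xI$ is contained in $R$ exactly when $x\in(R:I)$, and therefore
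\begin{equation}\label{eq:b}
b(I)=N(I)\cdot\min\bigl\{|N_{K/\Q}(x)| : 0\neq x\in(R:I)\bigr\}.
\end{equation}

\begin{lemma}\label{lem:minkowski}
For every fractional $R$-ideal $I$ we have
\[ b(I)\leq M_R\,N(I)\,N((R:I)). \]
\end{lemma}
\begin{proof}
By Minkowski's convex body theorem, every lattice $J$ contains an element $x\neq0$ with $|N_{K/\Q}(x)|\leq M_R\,[R:J]$. Take $J=(R:I)$ and use \eqref{eq:b}.
\end{proof}

The \emph{trace dual} of a lattice $I$ is $I^t=\{x\in K:\Tr(xI)\subseteq\Z\}$. We have $(I^t)^t=I$ and $[I^t:J^t]=[J:I]$.

\begin{lemma}\label{lem:dual}
For every fractional $R$-ideal $I$ we have $N((R:I))=[IR^t:R^t]$.
\end{lemma}
\begin{proof}
An element $x$ satisfies $xI\subseteq R=(R^t)^t$ if and only if $\Tr(xIR^t)\subseteq\Z$. Hence $(R:I)=(IR^t)^t$, and the formula follows by taking duals.
\end{proof}

\begin{remark}\label{rmk:known}
By Lemma \ref{lem:dual} the extra factor in Lemma \ref{lem:minkowski} is
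\[ N(I)\,N((R:I))=\frac{N(I)\,N(R^t)}{N(IR^t)}. \]
The norm is multiplicative as soon as one of the factors is invertible \cite[Proposition 2.4]{Mar}. So this quotient is $1$ if $I$ is invertible, and also if $R^t$ is invertible, that is, if $R$ is Gorenstein. If every ideal of $R$ has $3$ generators, then $N(IJ)\geq N(I)N(J)$ for all $I$ and $J$ by \cite[Theorem 1.2]{Mar}, and the quotient is at most $1$. The last inequality fails for some orders of degree $4$, see \cite[Example 3.4]{Mar}.
\end{remark}

We will compute indices locally. Let $A$ be a one-dimensional Noetherian local domain and denote by $l$ the length of an $A$-module. For non-zero fractional $A$-ideals $I$ and $J$ put
\[ l(I,J)=l(I/H)-l(J/H), \]
where $H\subseteq I\cap J$ is any non-zero fractional ideal. Then $l(I,J)+l(J,L)=l(I,L)$, and $l(xI,xJ)=l(I,J)$ for every $x\neq0$ in the fraction field. It follows that
\begin{equation}\label{eq:scaling}
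l(I,xI)=l(J,xJ).
\end{equation}
For fractional ideals of an order $R$, counting composition factors gives
\begin{equation}\label{eq:localglobal}
[I:J]=\prod_{\fm}\#(R/\fm)^{\,l(I_\fm,J_\fm)},
\end{equation}
where $\fm$ runs over the maximal ideals of $R$.

The next two lemmas are standard. Versions with large finite residue fields can be found in \cite[Lemma 5.2 and Theorem 5.5]{Mar}.

\begin{lemma}\label{lem:generators}
Let $A$ be a one-dimensional Noetherian local domain with maximal ideal $\fn$ and infinite residue field, whose normalization $B$ is a finite $A$-module. Then every non-zero fractional $A$-ideal $I$ has a minimal set of generators $u_1,\dots,u_\mu$ such that $u_iB=IB$ for all $i$.
\end{lemma}
\begin{proof}
The ring $B$ is a Dedekind domain with finitely many maximal ideals $\fp$, all of which contain $\fn$. For each of them the map $I/\fn I\to IB/\fp IB$ is non-zero, so its kernel $W_\fp$ is a proper subspace. If the image of $u\in I$ lies in no $W_\fp$, then $uB=IB$. A vector space over an infinite field is not a finite union of proper subspaces. Hence the complement of $\bigcup_\fp W_\fp$ spans $I/\fn I$, and so it contains a basis. We conclude by Nakayama's Lemma.
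\end{proof}

\begin{lemma}\label{lem:extension}
Let $\fm$ be a maximal ideal of an order $R$, and let $A$ be the localization of $R_\fm[X]$ at the prime ideal $\fm R_\fm[X]$. Then $A$ satisfies the hypotheses of Lemma \ref{lem:generators}, with $\fn=\fm A$ and $B=\cO A$. Moreover, for all fractional $R$-ideals $I$ and $J$ we have
\[ l(IA,JA)=l(I_\fm,J_\fm)\qquad\text{and}\qquad (I:J)A=(IA:JA). \]
\end{lemma}
\begin{proof}
The extension $R_\fm\subseteq A$ is flat and local, the maximal ideal of $A$ is $\fm A$, and the residue field is $(R/\fm)(X)$. Such an extension preserves the dimension, lengths, and colons of finitely generated modules. The ring $\cO A$ is finite over $A$ and has the same fraction field. It is integrally closed because it is a localization of $\cO[X]$.
\end{proof}

We will also need the following well-known inequality for the conductor.

\begin{corollary}\label{cor:conductor}
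Let $\ff=(R:\cO)$. Then $[R:\ff]\leq[\cO:R]$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:dual} we have $[R:\ff]=[\cO R^t:R^t]$. Let $A$ and $B$ be as in Lemma \ref{lem:extension}, and choose $u\in R^tA$ with $uB=R^tB$. Then
\[ l(R^tB/R^tA)\leq l(uB/uA)=l(B/A). \]
Now apply \eqref{eq:localglobal}.
\end{proof}

\section{Lower bounds and the degree 6 case}\label{sec:examples}
In this section we prove Theorem \ref{thm:lower}. The minimum in \eqref{eq:b} is usually hard to compute, but it equals $f^n$ when $(R:I)=f\cO$ for a positive integer $f$. We will therefore look for ideals of large norm with this property. The simplest choice shows that the exponent $1/2$ can never be lowered.

\begin{example}\label{ex:half}
Let $p$ be a prime and $R=\Z+p\cO$, so that $[\cO:R]=p^{n-1}$. Take $\alpha\in\cO\setminus R$ and $I=\Z+\Z\alpha+p\cO$. An element $c+py$ of $R$, with $c\in\Z$ and $y\in\cO$, multiplies $\alpha$ into $R$ if and only if $p$ divides $c$. Hence $(R:I)=p\cO$. As $N(I)=1/p$, we get
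\[ b(I)=p^{n-1}=(\Delta_R/\Delta_\cO)^{1/2}. \]
\end{example}

To go further we let a large quotient of $R$ act faithfully on a small module $I/R$. The model for this is Schur's commutative algebra of block triangular matrices \cite{Sch}, whose dimension can exceed that of the space on which it acts.

\begin{lemma}\label{lem:linalg}
Let $E=\F_p[t]$ be an algebra of dimension $n$ generated by one element $t$. Let $2\leq d\leq n$ and $k=\lceil n/d\rceil$, and let $U$ be the span of $1,t,\dots,t^{d-1}$. Then $E$ has a subspace $V$ of codimension $k$ such that $1\in V$ and such that no non-zero $v\in E$ satisfies $vU\subseteq V$.
\end{lemma}
\begin{proof}
Let $\varphi\colon E\to\F_p$ be the coefficient of $t^{n-1}$ in the basis $1,t,\dots,t^{n-1}$. If $v$ is a non-zero polynomial in $t$ of degree $j<n$, then $\varphi(vt^{n-1-j})\neq0$. So the bilinear form $\varphi(vw)$ is non-degenerate. Put $e_i=\min(id,n-d)$ for $0\leq i<k$, and
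\[ V=\{v\in E:\varphi(vt^{e_i})=0\text{ for }0\leq i<k\}. \]
Since $(k-1)d<n$, the $e_i$ are distinct, and so $V$ has codimension $k$. Since $e_i\leq n-2$, we have $1\in V$. Finally, every integer between $0$ and $n-1$ is of the form $e_i+j$ with $0\leq j<d$. Hence $vU\subseteq V$ implies $\varphi(vE)=0$, that is $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $\alpha\in\cO$ with $K=\Q(\alpha)$, and let $p$ be a prime not dividing $[\cO:\Z[\alpha]]$. Apply Lemma \ref{lem:linalg} to $E=\cO/p\cO$ and to the image $t$ of $\alpha$. Let $I$ and $W$ be the preimages in $\cO$ of $U$ and $V$, and put
\[ R=\Z+pW. \]
This is an order, because $(pW)^2\subseteq p^2\cO\subseteq pW$. Since $1\in W$, we have $R\cap p\cO=pW$. The lattice $I$ is a module over $\Z+p\cO$, and hence over $R$. We find
\[ [\cO:R]=[\cO:\Z+p\cO]\,[p\cO:pW]=p^{\,n-1+k},\qquad [\cO:I]=p^{\,n-d}, \]
so that $N(I)=p^{\,1-d-k}$.

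We claim that $(R:I)=p^2\cO$. The inclusion $\supseteq$ is clear. Let $x\in(R:I)$. As $1\in I$, we can write $x=c+pw$ with $c\in\Z$ and $w\in W$. From $xp\cO\subseteq R$ we get $cp\cO\subseteq R\cap p\cO=pW$. Since $V\neq E$, this forces $p$ to divide $c$. So we may assume that $x=pw$. Then $pwI\subseteq R\cap p\cO=pW$, which means that the image $v$ of $w$ in $E$ satisfies $vU\subseteq V$. Thus $v=0$ and $x\in p^2\cO$, as claimed.

Now \eqref{eq:b} gives $b(I)=p^{2n}N(I)=p^{\,2n+1-d-k}$.
\end{proof}

\begin{example}\label{ex:degree6}
Let $\zeta$ be a primitive seventh root of unity, so that $\cO=\Z[\zeta]$ and $\Delta_\cO=7^5$. For $\alpha=\zeta$, $d=3$ and any prime $p$ the construction gives
\begin{align*}
R&=\Z+p\zeta\Z+p(\zeta^2+\zeta^3)\Z+p\zeta^4\Z+p^2\cO,\\
I&=\Z+\zeta\Z+\zeta^2\Z+p\cO.
\end{align*}
Here $[\cO:R]=p^7$. An ideal of $R$ of least index in the class of $I$ is $p^2I$, and its index is $p^8$. On the other hand
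\[ M_R=\frac{6!}{6^6}\Bigl(\frac4\pi\Bigr)^3\,7^{5/2}\,p^7<4.13\,p^7. \]
So $R$ does not satisfy Minkowski's bound for any $p\geq5$.
\end{example}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
By Lemma \ref{lem:minkowski} we have to bound $N(I)N((R:I))$. We first prove an inequality of lengths over a local ring. Then we pass to orders, and at the end of the section we deduce Theorem \ref{thm:main} and Corollary \ref{cor:exponent}.

In the next two lemmas and in Proposition \ref{prop:local}, the rings $A\subseteq B$ and the ideal $\fn$ are as in Lemma \ref{lem:generators}, and we put $e=l(B/\fn B)$.

\begin{lemma}\label{lem:few}
Let $A\subseteq I\subseteq B$ be a fractional $A$-ideal and let $\mu=l(I/\fn I)$. Then
\[ l(A/(A:I))\leq(\mu-1)\,l(I/A). \]
\end{lemma}
\begin{proof}
We have $1\notin\fn I$, because $\fn B\neq B$. So $I$ has generators $1,x_2,\dots,x_\mu$. The map
\[ A\longrightarrow(I/A)^{\mu-1},\qquad a\longmapsto(ax_2,\dots,ax_\mu) \]
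has kernel $(A:I)$.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $u_1,\dots,u_\mu$ be a minimal set of generators of a non-zero fractional $A$-ideal $I$. Put
\[ I_i=\fn I+\sum_{j\neq i}Au_j,\qquad J=(A:I),\qquad J_i=(A:I_i). \]
Then $\sum_{i=1}^\mu l(J_i/J)\leq e$.
\end{lemma}
\begin{proof}
As $\fn I\subseteq I_i\subseteq I$, each $J_i/J$ is a submodule of $(J:\fn)/J$. We show that their sum is direct. Suppose that $x_1+\dots+x_\mu\in J$ with $x_i\in J_i$, and fix an index $j$. For $i\neq j$ we have $u_j\in I_i$, so $x_iu_j\in A$. Since also $(x_1+\dots+x_\mu)u_j\in A$, we get $x_ju_j\in A$. But $I=I_j+Au_j$, and hence $x_j\in J$.

By Lemma \ref{lem:generators} there is $t\in\fn$ with $tB=\fn B$. Then $(J:\fn)\subseteq t^{-1}J$, and \eqref{eq:scaling} gives
\[ \sum_i l(J_i/J)\leq l(t^{-1}J/J)=l(B/tB)=e. \qedhere \]
\end{proof}

The first lemma is strong when $I$ has few generators, and the second when it has many. The next proof plays them against each other.

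\begin{proposition}\label{prop:local}
Let $s\geq1$ be an integer with $e<(s+1)(s+2)$. Then every fractional $A$-ideal $I$ with $A\subseteq I\subseteq B$ satisfies
\[ l(A/(A:I))\leq s\cdot l(I/A). \]
\end{proposition}
\begin{proof}
Suppose not, and take a counterexample $I$ with $l(I/A)$ minimal. Put $J=(A:I)$ and $\mu=l(I/\fn I)$. Then
\begin{equation}\label{eq:counter}
l(A/J)\geq s\cdot l(I/A)+1,
\end{equation}
and Lemma \ref{lem:few} shows that $\mu\geq s+2$.

Since $IB=B$, Lemma \ref{lem:generators} provides a minimal set of generators $u_1,\dots,u_\mu$ of $I$ consisting of units of $B$. Define $I_i$ and $J_i$ as in Lemma \ref{lem:independent}. Fix $i$, and let $u=u_j$ for some $j\neq i$. Then $u\in I_i$, so the ideal $I'=u^{-1}I_i$ satisfies
\[ A\subseteq I'\subseteq B\qquad\text{and}\qquad(A:I')=uJ_i. \]
As $uB=B$, equation \eqref{eq:scaling} shows that $l(H,uH)=0$ for every non-zero fractional $A$-ideal $H$. Using $l(I/I_i)=1$ we obtain
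\[ l(I'/A)=l(I/A)-1,\qquad l(A/(A:I'))=l(A/J)-l(J_i/J). \]
By the minimality of $I$ the proposition holds for $I'$, that is
\[ l(A/J)-l(J_i/J)\leq s\cdot l(I/A)-s. \]
Comparing with \eqref{eq:counter} we find $l(J_i/J)\geq s+1$. This holds for every $i$, so Lemma \ref{lem:independent} gives
\[ e\geq\mu(s+1)\geq(s+2)(s+1), \]
contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{prop:global}
Let $R$ and $s$ be as in Theorem \ref{thm:upper}, and let $\ff=(R:\cO)$. Then every fractional $R$-ideal $I$ satisfies
\[ N(I)\,N((R:I))\leq[R:\ff]^{1-1/s}. \]
\end{proposition}
\begin{proof}
Fix a maximal ideal $\fm$ of $R$ and let $A$ and $B$ be as in Lemma \ref{lem:extension}. The $R$-module $\cO$ is isomorphic to an ideal of $R$, so
\[ e=\dim_{R/\fm}(\cO/\fm\cO)<(s+1)(s+2). \]
Choose $x\in IA$ with $xB=IB$, and put $H=x^{-1}IA$. Then $A\subseteq H\subseteq B$ and $(A:H)=x(A:IA)$. By \eqref{eq:scaling}, the contributions of $x$ and $x^{-1}$ cancel in the sum
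\begin{equation}\label{eq:defect}
l(A,IA)+l(A,(A:IA))=l(A/(A:H))-l(H/A).
\end{equation}
By Proposition \ref{prop:local} and the inclusion $\ff A\subseteq(A:H)$, the right-hand side is at most
\[ \Bigl(1-\frac1s\Bigr)l(A/(A:H))\leq\Bigl(1-\frac1s\Bigr)l(A/\ff A). \]
The statement now follows from Lemma \ref{lem:extension} and \eqref{eq:localglobal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Combine Lemma \ref{lem:minkowski}, Proposition \ref{prop:global} and Corollary \ref{cor:conductor}. The last assertion is the case $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:exponent}]
Every ideal of an order in $K$ is generated by $n$ elements, already as a group. If $n\leq5$, Theorem \ref{thm:upper} therefore gives (ii), and Example \ref{ex:half} shows that $\theta(K)=1/2$. Clearly (ii) implies (iii).

Let $n\geq6$. Since $\Delta_R=[\cO:R]^2\Delta_\cO$, letting $p$ tend to infinity in Theorem \ref{thm:lower} gives
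\begin{equation}\label{eq:theta}
\theta(K)\geq\frac{2n+1-d-k}{2(n+k-1)}=1-\frac{d+3(k-1)}{2(n+k-1)}.
\end{equation}
For $d=\lceil n/2\rceil$ we have $k=2$, and this reads
\[ \theta(K)\geq\frac12+\frac{\lfloor n/2\rfloor-2}{2(n+1)}>\frac12. \]
So (iii) fails, and Theorem \ref{thm:main} is proved.

Next take $d=\lceil\sqrt{3n}\,\rceil$. Then $k-1\leq(n-1)/d$, and
\[ d+3(k-1)\leq2\sqrt{3n}+\frac{(d-\sqrt{3n})^2-3}{d}<2\sqrt{3n}. \]
Hence \eqref{eq:theta} gives $\theta(K)\geq1-\sqrt{3/n}$. Finally, Theorem \ref{thm:upper} applies to every order in $K$ with $s=\lfloor\sqrt n\rfloor$. As $[\cO:R]\leq\Delta_R^{1/2}$, it gives $\theta(K)\leq1-1/(2s)\leq1-1/(2\sqrt n)$.
\end{proof}

By Example \ref{ex:degree6} the number $5$ in Theorem \ref{thm:upper} cannot be replaced by $6$. For an individual order, however, a bound on the number of generators is not necessary.

\begin{example}
Let $R=\Z+p\cO$, in any degree $n$. Its conductor $\ff=p\cO$ is a maximal ideal, and it needs $\dim_{\F_p}(\ff/\ff^2)=n$ generators. In \eqref{eq:defect} we have $l(A/(A:H))\leq l(A/\ff A)\leq1$, and this length is $0$ if $H=A$. So the right-hand side of \eqref{eq:defect} is never positive, and $R$ satisfies Minkowski's bound.
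\end{example}

\section{Proof of Theorem \ref{thm:icm}}\label{sec:icm}
We first estimate a sum over the subgroups of a finite abelian group. We then use it to count ideals over $\Z_p$, which gives the upper bound. For the lower bound we choose orders for which the units of $\cO$ identify only few ideals.

For a finite abelian $p$-group $G$ and $i\geq1$ put $\rho_i(G)=\dim_{\F_p}(p^{i-1}G/p^iG)$. These numbers determine $G$ up to isomorphism, and their sum is $\log_p\#G$.

\begin{lemma}\label{lem:subgroups}
Let $G$ be an abelian group of order $p^m$ generated by $n$ elements, and write $\rho_i=\rho_i(G)$. Then
\[ \sum_{H\subseteq G}[G:H]\leq4^n(m+1)^n\prod_{i\geq1}p^{\lfloor(\rho_i+1)^2/4\rfloor}, \]
where the sum runs over all subgroups.
\end{lemma}
\begin{proof}
By Birkhoff's formula \cite{Bir} and duality, the number of subgroups $H$ with prescribed invariants $\sigma_i=\rho_i(G/H)\leq\rho_i$ is
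\[ \prod_{i\geq1}p^{\sigma_{i+1}(\rho_i-\sigma_i)}\binom{\rho_i-\sigma_{i+1}}{\sigma_i-\sigma_{i+1}}_p. \]
The Gaussian binomial coefficient $\binom ac_p$ is at most $4p^{c(a-c)}$, and it is $1$ for $c=0$. At most $n$ indices have $\sigma_i>\sigma_{i+1}$, so the product is at most $4^n\prod_ip^{\sigma_i(\rho_i-\sigma_i)}$. Each of these subgroups has index $\prod_ip^{\sigma_i}$, and
\[ \sigma_i(\rho_i+1-\sigma_i)\leq\lfloor(\rho_i+1)^2/4\rfloor. \]
It remains to note that there are at most $(m+1)^n$ isomorphism types of quotients.
\end{proof}

Write $R_p=R\otimes\Z_p$ and $\cO_p=\cO\otimes\Z_p$. Let $X_p$ be the set of $R_p$-submodules $I\subseteq\cO_p$ of finite index with $I\cO_p=\cO_p$.

\begin{proposition}\label{prop:count}
If $[\cO_p:R_p]=p^\delta$, then $\#X_p\leq C_n(\delta+1)^np^{\eta_n\delta}$, where $C_n$ depends only on $n$.
\end{proposition}
\begin{proof}
Put $q=1$ if $p\geq2n$, and $q=p^n$ otherwise. In both cases $pq\geq2n$ and $q\leq(2n)^n$. Let $D$ be the set of divisors of $q$ in $\cO_p$, and normalize the Haar measure by $\vol(\cO_p)=1$.

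We claim that $\vol(I\cap D)\geq\vol(I)/2$ for every $I\in X_p$. An element of $\cO_p\setminus D$ lies in $\fp^{\ord_\fp(q)+1}$ for one of the at most $n$ maximal ideals $\fp$ of $\cO_p$. As $I\cO_p=\cO_p$, there is an element of $I$ outside $\fp$, and its additive order modulo $\fp^{\ord_\fp(q)+1}$ is $pq$. So $I\cap\fp^{\ord_\fp(q)+1}$ has index at least $2n$ in $I$, and the claim follows. Since $\vol(I)=[\cO_p:I]^{-1}$, we obtain
\begin{equation}\label{eq:average}
\#X_p\leq2\sum_{I\in X_p}[\cO_p:I]\vol(I\cap D)=2\int_D\ \sum_{I\in X_p,\ u\in I}[\cO_p:I]\ du.
\end{equation}

Fix $u\in D$. The modules $I$ which contain $u$ give distinct subgroups of $G=\cO_p/uR_p$. This group is generated by $n$ elements and has order at most $q^np^\delta$. The subgroup $qG$ is contained in $u\cO_p/uR_p\simeq\cO_p/R_p$, which is generated by $n-1$ elements because $\Z_p$ is a direct summand of $\cO_p$. Therefore $\rho_i(G)\leq n-1$ whenever $p^{i-1}\geq q$.

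The ratio $\lfloor(\rho+1)^2/4\rfloor/\rho$ is the average of the numbers $\lceil j/2\rceil$ for $1\leq j\leq\rho$, so it is non-decreasing in $\rho$. Hence
\[ \lfloor(\rho+1)^2/4\rfloor\leq\eta_n\rho\qquad\text{for }0\leq\rho\leq n-1. \]
Indices with $\rho_i(G)=n$ occur only if $p<2n$, and then there are at most $n$ of them. Their contribution to the product in Lemma \ref{lem:subgroups} is bounded in terms of $n$, and the other indices contribute at most $(\#G)^{\eta_n}$. So the integrand in \eqref{eq:average} is at most $(\delta+1)^np^{\eta_n\delta}$ times a constant depending only on $n$. As $\vol(D)\leq1$, we are done.
\end{proof}

For the lower bound we need integers $f$ for which $(\Z/f\Z)^\times$ has very small exponent, in the spirit of \cite{EPS}, and whose prime factors split in $K$. We get them from the following theorem of Maynard and Tao, which we quote in the form stated in \cite{BFT}. A set of linear forms with integer coefficients is \emph{admissible} if no prime divides all the values of their product.

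\begin{theorem}[Maynard--Tao]\label{thm:MT}
For every $t\geq2$ there is an integer $T$ with the following property. Let $g_jx+h_j$, for $1\leq j\leq T$, be an admissible set of linear forms with $g_j>0$ and $g_ih_j\neq g_jh_i$ for $i\neq j$. Then for infinitely many positive integers $x$ at least $t$ of the numbers $g_jx+h_j$ are prime.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:icm}]
Fix representatives $\fa$ for the $h_K$ ideal classes of $\cO$. Every class in $\ICM(R)$ contains an ideal $I$ such that $I\cO$ is one of these representatives. An ideal is determined by its completions, and each $\fa\otimes\Z_p$ is a principal $\cO_p$-ideal. As $X_p=\{\cO_p\}$ when $R_p=\cO_p$, we recover the inequality
\[ \#\ICM(R)\leq h_K\prod_{p\mid[\cO:R]}\#X_p \]
of \cite{CHL}. By Proposition \ref{prop:count} the product is at most $[\cO:R]^{\eta_n}\,\tau([\cO:R])^{c}$, where $\tau$ is the divisor function and $c$ depends only on $n$. Since $\tau(m)=m^{o(1)}$, the upper bound follows.

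Now let $K$ be abelian. By the Kronecker--Weber theorem there is an integer $a\geq1$ such that every prime $p\equiv1\pmod a$ splits completely in $K$. Fix $t\geq2$ and let $T$ be as in Theorem \ref{thm:MT}. The forms $ajx+1$, for $1\leq j\leq T$, are admissible because they all take the value $1$ at $x=0$. So there are arbitrarily large $x$ for which $t$ of their values are prime. Let $f$ be the product of these $t$ primes, and put $R=\Z+f\cO$. Then
\[ f\geq x^t\qquad\text{and}\qquad[\cO:R]=f^{n-1}. \]

Put $d=\lfloor n/2\rfloor$. For each $p\mid f$ identify the ring $\cO/p\cO$ with $\F_p^d\times\F_p^{n-d}$, and let $U_p$ be the graph of a linear map $\F_p^d\to\F_p^{n-d}$ whose matrix has no zero entry. No coordinate vanishes identically on $U_p$. By the Chinese Remainder Theorem,
\[ I=\{y\in\cO: y\bmod p\in U_p\text{ for all }p\mid f\} \]
is a fractional $R$-ideal with $I\cO=\cO$, and it determines the subspaces $U_p$. The number of ideals obtained in this way is
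\[ \prod_{p\mid f}(p-1)^{d(n-d)}\geq(2^{-t}f)^{\lfloor n^2/4\rfloor}. \]
If two of them lie in the same class, then they differ by a unit of $\cO$. All of them contain $f\cO$, so the effect of a unit depends only on its image in $(\cO/f\cO)^\times$. The exponent of this group divides $aT!\,x$, and $\cO^\times$ is generated by at most $n$ elements. Thus each class contains at most $(aT!\,x)^n\leq(aT!)^nf^{n/t}$ of our ideals. We conclude that
\[ \#\ICM(R)\geq c'f^{\lfloor n^2/4\rfloor-n/t}\geq c'\,[\cO:R]^{\eta_n-2/t}, \]
where $c'>0$ does not depend on $x$. Taking $t>2/\varepsilon$ and $x$ large completes the proof.
\end{proof}

\begin{remark}
Abelian fields exist in every degree. Together with the classical estimate $h_K\leq C(n,\varepsilon)\Delta_\cO^{1/2+\varepsilon}$, Theorem \ref{thm:icm} therefore shows that the optimal exponent of $\Delta_R$ in a bound for $\#\ICM(R)$ in degree $n$ is $\eta_n/2$. This is $1/2$ exactly when $n\leq3$. So in degrees $4$ and $5$ every class has a representative of the classical size, although the number of classes can be much larger than $\Delta_R^{1/2}$.
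\end{remark}

\end{document}
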